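\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EP}{\hat{\E}^\prime}
\newcommand{\sinc}{\operatorname{sinc}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Solution spaces without a basis]
{Constant Coefficient Equations whose Solution Spaces Have No Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the space of smooth solutions of a linear partial differential
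equation with constant coefficients, even a hypoelliptic one, need not have a
Schauder basis. The same is true of convolution equations on the real line.
For a family of homogeneous equations we determine exactly when a basis exists.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $\E(\R^n)$ the Fr\'echet space of complex-valued smooth functions on
$\R^n$, and put $e_z(x)=e^{i\langle x,z\rangle}$ for $z\in\C^n$. The Fourier
transform $\hat\xi(z)=\xi(e_z)$ identifies the dual of $\E(\R^n)$ with the
algebra $\EP(\R^n)$ of entire functions satisfying
\[
|F(z)|\le C(1+|z|)^Ce^{C|\Im z|}
\]
for some $C$. Each such $F$ is the symbol of a convolution operator $F(D)$,
determined by $F(D)e_z=F(z)e_z$, which is a differential operator when $F$ is a
polynomial. We write
\[
N(F)=\{u\in\E(\R^n): F(D)u=0\}.
\]

By the theorems of Schwartz \cite{Sc} and Malgrange \cite{Ma}, the exponential
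polynomials in $N(F)$ are dense in it. Much of the later theory aims at turning
this approximation into an expansion: one wants a fixed sequence of solutions in
terms of which every solution is the sum of a convergent series.

On the line this is a main reason to study interpolation in $\EP(\R)$. If $F$ is
slowly decreasing and its zeros form an interpolating variety, then the
exponential monomials in $N(F)$ are a basis; see \cite{EM} and
\cite[Chapter 6]{BG}. The interpolating varieties were described geometrically
by Massaneda, Ortega-Cerd\`a and Ouna\"{\i}es \cite{MOO}. For any slowly
decreasing $F$, Berenstein and Taylor \cite{BT} obtained expansions with grouped
terms, and the sequence space representations that begin with Meise \cite{Me}
provide a basis. In several variables, the fundamental principle of Ehrenpreis
and Palamodov writes each solution of a differential equation as an integral of
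exponential solutions, with measures that are not unique. Bases have been
constructed in solution spaces of particular types; see for instance \cite{La}.

All the spaces $N(F)$ are nuclear. Grothendieck asked whether every nuclear
Fr\'echet space has a basis, and Mityagin and Zobin \cite{MZ} showed that the
answer is negative. Their space, the simpler ones in \cite{DM,Be}, and Vogt's
space of smooth functions \cite{Vo} were all designed for that purpose.
Doma\'nski and Vogt \cite{DV} proved that the space of real analytic functions
has no basis, but that space is not metrizable. As far as we know, it has
remained undecided whether $N(F)$ always has a basis, both for differential
equations and for convolution equations on the line.

We answer both questions in the negative. For example, the space of smooth
solutions of
\begin{equation}\label{example}
\bigl(\partial_2^2\partial_3-\partial_1^3\bigr)
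\bigl(\partial_4^2+\partial_5^2\bigr)u=0\qquad\text{in }\R^5
\end{equation}
has no Schauder basis of any kind. There are hypoelliptic equations with the
same property (Theorem~\ref{main}). For a family of equations containing
\eqref{example} we show that a basis exists exactly when the first factor has a
continuous linear right inverse (Theorem~\ref{dichotomy}). On the line, a basis
may fail to exist even for the span of a sequence of exponentials that satisfies
the first of the two geometric conditions of \cite{MOO} (Theorem~\ref{line}).

Section 2 contains the definitions, two known theorems and the statements of our
results. In Section 3 we obtain an inequality that is necessary for the
existence of a basis and deduce one half of Theorem~\ref{dichotomy}. The other
half is in Section 4. Theorems~\ref{main} and~\ref{line} are proved in Section 5.

Each construction depends on a large integer $m$. Constants called $C$ do not
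depend on $m$, and $o(1)$ refers to $m\to\infty$.

\section{Preliminaries}

The topology of $\E(\R^n)$ is given by the seminorms
\[
\|u\|_k=\max\{|\partial^\alpha u(x)| : |\alpha|\le k,\ |x|\le k\},\qquad k\in\N .
\]
When a closed subspace $X$ has been fixed and $\xi$ is a functional on it, we
put $\|\xi\|_k^*=\sup\{|\xi(u)|: u\in X,\ \|u\|_k\le1\}$.

\begin{definition}
A closed subspace $X\subset\E(\R^n)$ has an \emph{absolute expansion} if there
are $b_j\in X$ and $\ell_j\in X'$ such that, for all $u\in X$ and all $k$,
\[
u=\sum_j\ell_j(u)b_j\qquad\text{and}\qquad\sum_j|\ell_j(u)|\,\|b_j\|_k<\infty .
\]
\end{definition}

The $b_j$ need not be independent. By the Dynin--Mityagin theorem
\cite[Chapter 28]{MV}, every Schauder basis of a nuclear Fr\'echet space gives an
absolute expansion. Such expansions pass to complemented subspaces. Hence a space
without an absolute expansion has no basis, and is not even isomorphic to a
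complemented subspace of a nuclear Fr\'echet space with a basis.

We use the Paley--Wiener--Schwartz theorem in the form
\begin{equation}\label{PW}
|\hat\xi(z)|\le A(1+|z|)^ke^{k|\Im z|}\ \text{ on }\C^n
\quad\Longrightarrow\quad |\xi(u)|\le C_kA\|u\|_{k+n+1}.
\end{equation}
Following Ehrenpreis, we localize by means of powers of $\sinc s=(\sin s)/s$,
which satisfies $|\sinc s|\le e^{|\Im s|}\min(1,1/|s|)$. The functions
$\psi_\varepsilon(z)=\prod_{j=1}^n\sinc(\varepsilon z_j)$ tend to $1$ locally
uniformly as $\varepsilon\to0$, and
\begin{equation}\label{psi}
|\psi_\varepsilon(z)|\le e^{\varepsilon\sqrt n|\Im z|}
\min\bigl(1,\sqrt n/(\varepsilon|z|)\bigr).
\end{equation}

The first result we quote is the fundamental principle for one polynomial; see
\cite[Chapter IV]{Eh} or \cite[Sections 7.3 and 15.3]{Ho}.

\begin{theoremA}
Let $P$ be a non-constant polynomial without repeated factors, with zero set $W$.
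Given $a,k\ge0$ there are $\tilde k$ and $C$ such that every entire $f$ with
$|f(z)|\le(1+|z|)^ke^{a|\Im z|}$ on $W$ agrees on $W$ with an entire $g$ satisfying
\[
|g(z)|\le C(1+|z|)^{\tilde k}e^{(a+1)|\Im z|},\qquad z\in\C^n .
\]
Moreover, a functional whose Fourier transform vanishes on $W$ annihilates $N(P)$.
\end{theoremA}

The second is part of the solution by Meise, Taylor and Vogt of Schwartz's
problem on right inverses \cite[Section 4]{MTV}. Their Phragm\'en--Lindel\"of
condition allows an extra polynomial factor in the last inequality below, so it
follows from the one we state.

\begin{theoremB}
Let $Q$ be a non-constant polynomial on $\C^d$ with zero set $V$. Suppose that
for every $a$ there is $b$ with the following property: if $f$ is entire and, for
some $C$ and $c$,
\[
|f(z)|\le C(1+|z|)^Ce^{a|\Im z|}\quad\text{and}\quad|f(z)|\le e^{c|\Im z|}
\qquad\text{on }V,
\]
then $|f(z)|\le e^{b|\Im z|}$ on $V$. Then $Q(D):\E(\R^d)\to\E(\R^d)$ has a
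continuous linear right inverse.
\end{theoremB}

We can now state our results. On $\C^5$ let
\[
Q_0=z_2^2z_3-z_1^3,\qquad S=z_4^2+z_5^2,\qquad\sigma=z_1^2+\dots+z_5^2 .
\]

\begin{theorem}\label{main}
Let $P_1$ and $P_2$ be polynomials on $\C^5$ whose principal parts are positive
powers of $Q_0$ and of $S$ respectively, and assume that $P=P_1P_2$ has no
repeated factor. Then $N(P)$ has no absolute expansion, and in particular no
Schauder basis. This applies to
\begin{itemize}
\item[(a)] $P=Q_0S$, that is, to equation \eqref{example};
\item[(b)] $P=(Q_0^4+\sigma^5)(S^4+\sigma^3)$, which is hypoelliptic.
\end{itemize}
\end{theorem}

In case (b), $N(P)$ is simply the space of all continuous solutions, with the
topology of locally uniform convergence.

\begin{theorem}\label{dichotomy}
Let $Q$ be a non-constant homogeneous polynomial on $\C^d$ without repeated
factors. Assume that each of its irreducible factors has real coefficients and a
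real zero at which its gradient does not vanish. Let
$P(z,\zeta)=Q(z)(\zeta_1^2+\zeta_2^2)$. The following are equivalent:
\begin{itemize}
\item[(a)] $N(P)\subset\E(\R^{d+2})$ has a Schauder basis.
\item[(b)] $N(P)$ has an absolute expansion.
\item[(c)] $Q(D):\E(\R^d)\to\E(\R^d)$ has a continuous linear right inverse.
\end{itemize}
\end{theorem}

For a sequence $\Lambda\subset\C$ let $n(z,t)$ be the number of its points in the
disk $D(z,t)$, and let $p(z)=|\Im z|+\log(1+|z|^2)$. By \cite[Theorem 1]{MOO},
$\Lambda$ is interpolating for $\EP(\R)$ if and only if it satisfies the
Ehrenpreis--Malliavin condition
\begin{equation}\label{EMc}
\int_0^{p(\lambda)}\frac{n(\lambda,t)-1}{t}\,dt\le Cp(\lambda),
\qquad\lambda\in\Lambda,
\end{equation}
together with a Carleson condition on the points far from the real axis.

\begin{theorem}\label{line}
There are $F\in\EP(\R)$, $F\not\equiv0$, and a sequence $\Lambda$ of zeros of $F$
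satisfying \eqref{EMc}, such that no closed subspace $X$ with
$\{e_\lambda\}_{\lambda\in\Lambda}\subset X\subset N(F)$ has an absolute
expansion. In particular, neither $N(F)$ nor the closed span of
$\{e_\lambda\}_{\lambda\in\Lambda}$ has a Schauder basis.
\end{theorem}

\begin{remark}
A polynomial on $\C^5$ may be regarded as a polynomial on $\C^n$, $n>5$. The old
solution space is then complemented in the new one, so there are differential
equations without a basis of solutions in every dimension $n\ge5$. We do not know
the least possible dimension.
\end{remark}

\section{Necessary conditions}

The idea of obstructing a basis by three incompatible pairs of seminorms comes
from \cite{MZ,DM,Be}. We need it in the following form, which does not require a
decomposition of the space into blocks.

\begin{lemma}\label{three}
Suppose that $X$ has an absolute expansion. Then for every $k$ there are $k'\ge k$
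and $C_k$ with the following property. If $u_1,u_2,u_3\in X$ and
$\xi_1,\xi_2,\xi_3\in X'$ satisfy
\[
u_1+u_2+u_3=0,\qquad\xi_1+\xi_2+\xi_3=0,
\]
and $\|\xi_i\|^*_{k_i}<\infty$ for $i=1,2,3$, then
\begin{equation}\label{key}
|\xi_1(u_2)|\le\sum_{i=1}^3C_{k_i}\,\|\xi_i\|_{k_i}^*\,\|u_i\|_{k_i'}.
\end{equation}
\end{lemma}

\begin{proof}
The seminorm $u\mapsto\sum_j|\ell_j(u)|\,\|b_j\|_k$ is finite and lower
semicontinuous on the Fr\'echet space $X$, hence continuous. Choose $k'$ and $C_k$
so that it is at most $\frac14C_k\|u\|_{k'}$.

If three numbers add up to zero, at least two of them have modulus at least half
of the largest modulus. So if $\sum\alpha_i=\sum\beta_i=0$, some index $i$ has
this property for both triples, and
$|\alpha_2\beta_1|\le4\sum_i|\alpha_i\beta_i|$. We apply this to
$\alpha_i=\ell_j(u_i)$ and $\beta_i=\xi_i(b_j)$ and sum over $j$:
\[
|\xi_1(u_2)|\le\sum_j|\ell_j(u_2)\xi_1(b_j)|
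\le4\sum_{i=1}^3\|\xi_i\|^*_{k_i}\sum_j|\ell_j(u_i)|\,\|b_j\|_{k_i}.\qedhere
\]
\end{proof}

We shall contradict \eqref{key} by choosing $k_1$ first, then $k_2$ in terms of
$k_1'$, then $k_3$ in terms of $k_2'$, and finally letting $m\to\infty$. The
solutions that we need come from the Hahn--Banach theorem.

\begin{lemma}\label{HB}
Let $E_1,E_2\subset\C^n$ be compact, let $\beta_i$ be continuous real functions
on $E_i$, and let $z^*\in\C^n$. Assume that $|g(z^*)|\le1$ for every entire $g$
with $|g|\le e^{-\beta_i}$ on $E_i$, $i=1,2$. Then there are complex measures
$\mu_i$ on $E_i$ such that $\int e^{-\beta_i}d|\mu_i|\le1$ and
\[
g(z^*)=\int g\,d\mu_1+\int g\,d\mu_2\qquad\text{for all entire }g.
\]
\end{lemma}

\begin{proof}
The functional $(ge^{\beta_1},ge^{\beta_2})\mapsto g(z^*)$ is well defined and has
norm at most $1$ on a subspace of $C(E_1)\oplus C(E_2)$ with the maximum norm.
Extend it and apply the Riesz representation theorem.
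\end{proof}

We already know that (a) implies (b) in Theorem~\ref{dichotomy}.

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
Assume that $X=N(P)$ has an absolute expansion and that (c) fails. We write the
variables as $(x,w)\in\R^d\times\C$, so that $X$ is the kernel of
$Q(D_x)\Delta_w$. Let $V$ be the zero set of $Q$.

\emph{The functionals in $x$.} Take an integer $a$ for which the hypothesis of
Theorem~B fails, and put $k_1=a+3$ and $b=k_1'+1$. There are an entire $f$, a
number $c$ and a point $z^*\in V$ such that $f$ satisfies the two bounds of
Theorem~B and
\[
|f(z^*)|=e^{b|\Im z^*|+\delta},\qquad\delta>0 .
\]
After a small displacement, $z^*$ is a regular point of $V$. Replace $f$ by the
function given by Theorem~A, and multiply it by $\psi_\varepsilon^q$, with $q$
large and then $\varepsilon$ small. At the cost of changing $c$ and $\delta>0$, we
get $|f(z)|\le C(1+|z|)^{-d-1}e^{(a+2)|\Im z|}$ on $\C^d$. Thus $f$ is the
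transform of a measure carried by $\{|x|\le a+2\}$, of total variation at most
$e^A$ for some $A\ge0$.

It follows that $f(z/m)^m$ is the transform of a measure $\eta_m$ carried by the
same ball, of total variation at most $e^{Am}$. Since $V$ is a cone,
$|\hat\eta_m(z)|\le e^{c|\Im z|}$ on $V$. By Theorem~A and \eqref{PW} there are
$k_0\ge k_1$, independent of $m$, and $\eta_m'\in\E'(\R^d)$ such that
\[
\eta_m'=\eta_m\ \text{ on }N(Q),\qquad|\eta_m'(v)|\le C\|v\|_{k_0}
\ \text{ for }v\in\E(\R^d).
\]
Put $k_2=k_0+1$.

\emph{A bounded solution of $Q(D)v=0$.} The regular points of the irreducible
component of $V$ through $z^*$ form a connected complex manifold. By hypothesis it
contains a compact set $E_1\subset\R^d$ which is a real cube of full dimension in
suitable holomorphic coordinates, and so is not pluripolar. The two constants
theorem gives a compact set $E_2\subset V$ and $\vartheta\in(0,1)$ such that
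\[
|g(z^*)|\le\bigl(\max_{E_1}|g|\bigr)^\vartheta\bigl(\max_{E_2}|g|\bigr)^{1-\vartheta}
\]
for all entire $g$. Let $\varrho=\max_{E_2}|z|$ and $t=m(b\varrho+A+1)$. Apply
Lemma~\ref{HB} with $\beta_1=t(1-\vartheta)/\vartheta$ and $\beta_2=-t$, and define
\[
v_m=\int_{E_1}e_{mz}\,d\mu_1(z)\in N(Q).
\]
Since $E_1$ is real, for $B=(b\varrho+A+1)/\vartheta$ we have
\begin{equation}\label{global}
|\partial^\alpha v_m|\le C_\alpha m^{|\alpha|}e^{Bm}\qquad\text{on all of }\R^d .
\end{equation}
On the other hand $e_{mz^*}-v_m=\int e_{mz}\,d\mu_2(z)$, so
\begin{equation}\label{local}
|\partial^\alpha(v_m-e_{mz^*})|\le C_\alpha m^{|\alpha|}e^{-(A+1)m}
\qquad\text{for }|x|\le b .
\end{equation}
In particular $|\eta_m(v_m)|\ge\frac12|f(z^*)|^m$ for large $m$.

\emph{The two triples.} Let $\gamma=\delta/(2\log k_2')$ and
$\nu=\lfloor\gamma m\rfloor$. Take smooth cut-off functions $\chi(x)$ and
$\theta(w)$, equal to $1$ on the balls of radius $k_1'$ about the origin and
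supported in the balls of radius $b$. Define
\[
u_2=\chi(x)v_m(x)w^\nu,\qquad u_3=-v_m(x)\theta(w)w^\nu,\qquad u_1=-u_2-u_3 .
\]
These belong to $X$, because $\Delta_wu_2=0$ and $Q(D_x)u_3=0$. Let
$c_\nu(h)=\frac1{2\pi}\int_0^{2\pi}h(e^{i\phi})e^{-i\nu\phi}d\phi$, and define
\[
\xi_1=\eta_m\otimes c_\nu,\qquad\xi_2=-\eta_m'\otimes c_\nu,\qquad
\xi_3=(\eta_m'-\eta_m)\otimes c_\nu .
\]
Then $|\xi_1(u_2)|=|\eta_m(v_m)|\ge\frac12|f(z^*)|^m$.

The first term on the right of \eqref{key} is zero, since $\|\xi_1\|^*_{k_1}$ is
finite and $\|u_1\|_{k_1'}=0$. For the second, $\|\xi_2\|^*_{k_2}\le C$, and by
\eqref{local}
\[
\|u_2\|_{k_2'}\le Cm^{k_2'}e^{bm|\Im z^*|}(k_2')^\nu
\le Cm^{k_2'}e^{-\delta m/2}|f(z^*)|^m .
\]

For the third, let $u\in X$ and $h(w)=(\eta_m'-\eta_m)(u(\cdot,w))$. As
$\Delta_wu(\cdot,w)\in N(Q)$ for each $w$, the function $h$ is harmonic in $\C$.
Hence, for every integer $T\ge1$,
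\[
|\xi_3(u)|=|c_\nu(h)|\le T^{-\nu}\max_{|w|=T}|h|\le CT^{-\nu}e^{Am}\|u\|_{T+k_0}.
\]
Fix $T$ with $\gamma\log(T/b)>A+B$, and let $k_3=T+k_0$. By \eqref{global},
$\|u_3\|_{k_3'}\le Cm^{k_3'}e^{Bm}b^\nu$, however large $k_3'$ may be. So the third
term tends to $0$. Since $|f(z^*)|>1$, inequality \eqref{key} fails for large $m$.
\end{proof}

\section{Sufficient condition}

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)} in Theorem~\ref{dichotomy}]
Let $R$ be a right inverse of $Q(D)$, acting in the variable $x$, and let
$\mathcal H$ be the space of harmonic functions in the plane. The map
$u\mapsto(u-RQ(D_x)u,\,Q(D_x)u)$ is an isomorphism of $N(P)$ onto
\[
Y\oplus\bigl(\E(\R^d)\hat\otimes\mathcal H\bigr),\qquad
Y=N(Q)\hat\otimes\E(\R^2),
\]
with inverse $(v,g)\mapsto v+Rg$.

Every $\E(\R^k)$ is isomorphic to $E=s^{\N}$, where $s$ is the space of rapidly
decreasing sequences \cite{Va}. In particular $E\cong E\oplus E\cong E\hat\otimes E$.
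The space $\mathcal H$ has the basis $1,w^j,\bar w^j$. So the second summand is a
tensor product of two nuclear K\"othe spaces, and has a basis.

For $Y$ we use Pe\l czy\'nski's decomposition argument. The space $N(Q)$ is nonzero
and complemented in $\E(\R^d)$. Hence $Y\cong E\oplus Y_1$ and $E\cong Y\oplus Y_2$
for some $Y_1,Y_2$. Also $Y\cong Y\oplus Y$. Therefore
\[
Y\cong E\oplus E\oplus Y_1\cong E\oplus Y\cong Y\oplus Y\oplus Y_2\cong E,
\]
and $Y$ has a basis too.
\end{proof}

\section{Equations without a basis}

\subsection{Case $\R^5$}
We prove Theorem~\ref{main}. Cut-off functions are no longer available as
solutions, so we work on the characteristic varieties. Let $W_i$ be the zero set
of $P_i$, and let $K_1=\{Q_0=0\}$ and $K_2=\{S=0\}$ in $\C^5$. The polynomials
$m^{-\deg P_i}P_i(mz)$ converge locally uniformly to the principal part of $P_i$.
Hence every limit point of a sequence $z_m\in W_i/m$ lies in $K_i$.

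Assume that $X=N(P)$ has an absolute expansion. Put
\[
k_1=12,\qquad b=k_1',\qquad M=b+5 .
\]

\emph{A peak function on $K_1$.} Let $\kappa(s)=\sinc(s/M)^M$ and
\[
f(z)=e^M\kappa(z_1+\ell)\,\kappa(z_3-\ell^3),
\]
where $\ell>0$ is large. Then $|f(z)|\le e^{M+2|\Im z|}$ everywhere. If
$|z_1+\ell|\ge eM$ or $|z_3-\ell^3|\ge eM$, this improves to
$|f(z)|\le e^{2|\Im z|}$. At the remaining points of $K_1$ the number
$z_2^2=z_1^3/z_3$ is close to $-1$, and we fix $\ell$ so large that
$|\Im z_2|\ge1/2$ there. Consequently, with $c=2M+2$,
\[
|f(z)|\le e^{c|\Im z|}\qquad\text{on }K_1 .
\]
For $0\le\gamma\le1$ the point
\[
z^*=(-\ell,\,i,\,\ell^3,\,\gamma,\,i\gamma)
\]
belongs to $K_1\cap K_2$, and $f(z^*)=e^M$.

Fix $\psi=\psi_\varepsilon$ with $\varepsilon\le1/3$ so small that
$|\psi(z^*)|\ge e^{-1/2}$ for all these $\gamma$. For large $m$,
\[
|f(z)\psi(z)|\le e^{1+(c+1)|\Im z|}\qquad\text{on }W_1/m .
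\]
Indeed, this follows from \eqref{psi} outside a large fixed ball, and by
continuity from the bound on $K_1$ inside it. Thus $F_m(z)=(f\psi)(z/m)^m$ satisfies
\[
|F_m|\le e^{Mm+3|\Im z|}\ \text{ on }\C^5,\qquad
|F_m|\le e^{m+(c+1)|\Im z|}\ \text{ on }W_1 .
\]
By Theorem~A there are an integer $k_0\ge3$, independent of $m$, and entire
functions $G_m$ such that
\[
G_m=F_m\ \text{ on }W_1,\qquad
|G_m(z)|\le Ce^m(1+|z|)^{k_0}e^{k_0|\Im z|}\ \text{ on }\C^5 .
\]
We now fix
\[
k_2=k_0+9,\qquad\gamma=1/k_2',
\]
and let $m$ run through the multiples of $k_2'$.

If $z_1,z_3,z_5$ are given their values at $z^*$, then $(z_2,z_4)=(i,\gamma)$ is an
isolated common zero of the principal parts of $P_1$ and $P_2$. An isolated zero
of a holomorphic map $\C^2\to\C^2$ persists under small perturbations. So there
are points $z_m^*\to z^*$ with $mz_m^*\in W_1\cap W_2$.

\begin{claim}\label{solutions}
There are $B>0$ and solutions $v_1\in N(P_1)$, $v_2\in N(P_2)$, depending on $m$,
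such that
\begin{gather*}
\|v_i-e_{mz_m^*}\|_b\le e^{m(-2+o(1))},\qquad i=1,2,\\
\|v_2\|_{k_2'}\le e^{m(b+2+o(1))},\qquad
\|v_1\|_k\le e^{m(B+o(1))}\quad\text{for every fixed }k .
\end{gather*}
\end{claim}

We postpone the proof and define
\[
u_1=v_1-v_2,\qquad u_2=v_2,\qquad u_3=-v_1 .
\]

\emph{The functionals.} Let
\[
h(z)=\psi(z)^{1/\gamma}\sin\frac{\pi z_4}{2\gamma},\qquad H_m(z)=h(z/m)^{\gamma m}.
\]
Both exponents are integers, and $|H_m(z)|\le e^{3|\Im z|}$. There is $T$ such
that, for large $m$,
\begin{equation}\label{high}
|H_m(z)|\le e^{-(B+2)m+T|\Im z|}\qquad\text{on }W_2 .
\end{equation}
To see this we must show that $|h|^\gamma\le e^{-B-2+T|\Im z|}$ on $W_2/m$. By
\eqref{psi} this holds outside a large closed ball as soon as $T\ge3$. The
function $h$ vanishes at the real points of $K_2$, since $z_4=0$ there. By
compactness, for $T$ large we have $|h|^\gamma\le e^{-B-3+T|\Im z|}$ on the part of
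$K_2$ in that ball. Continuity then gives \eqref{high}.

Define $\xi_1,\xi_2,\xi_3$ by
\[
\hat\xi_1=F_mH_m,\qquad\hat\xi_2=-G_mH_m,\qquad\hat\xi_3=(G_m-F_m)H_m .
\]
By \eqref{PW}, $\|\xi_1\|^*_{k_1}\le Ce^{Mm}$ and $\|\xi_2\|^*_{k_2}\le Ce^m$. The
function $\hat\xi_3$ vanishes on $W_1$, and by \eqref{high}
\[
|\hat\xi_3(z)|\le Ce^{(M-B-2)m}(1+|z|)^{k_0}e^{(k_0+T)|\Im z|}\qquad\text{on }W_2 .
\]
Theorem~A for the product $P$, together with \eqref{PW}, gives an index $k_3$,
independent of $m$, such that $\|\xi_3\|^*_{k_3}\le Ce^{(M-B-2)m}$ on $X$.

Recall that $M=b+5$. By the claim, each of the three terms on the right of
\eqref{key} is at most $e^{m(M-2+o(1))}$. But $|f(z^*)\psi(z^*)^2|\ge e^{M-1}$, so
\[
|\xi_1(u_2)|\ge|\hat\xi_1(mz_m^*)|-Ce^{Mm}\|v_2-e_{mz_m^*}\|_b
\ge e^{m(M-1-o(1))}.
\]
This contradicts Lemma~\ref{three}.

\medskip
\textsl{Proof of the claim.} We use an analytic disk through $z^*$ in each cone.
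For $i=1$ take
\[
\Gamma(\lambda)=(\ell^3\lambda^2,\ \ell^3\lambda^3,\ \ell^3,\ \gamma,\ -\gamma\ell\lambda),
\qquad\lambda_0=-i/\ell .
\]
Let $U$ be an open triangle in the lower half-plane that contains $\lambda_0$ and
has the side $I=[1,2]$, and let $\tau$ be the second coordinate vector. For $i=2$
take
\[
\Gamma(\lambda)=(-\ell,\ \lambda,\ \ell^3,\ \gamma,\ i\gamma),\qquad\lambda_0=i .
\]
Let $U$ be a large upper half-disk centered at $0$, with diameter $I$, and let
$\tau$ be the fourth coordinate vector.

In both cases $\Gamma(\lambda_0)=z^*$ and $\Gamma(\overline U)\subset K_i$. The
derivative of $Q_0$, respectively $S$, in the direction $\tau$ does not vanish on
$\Gamma(\overline U)$. Let $J$ be the closure of $\partial U\setminus I$, let
$\omega$ be harmonic measure in $U$ at $\lambda_0$, and set
\[
\beta=\frac1{\omega(I)}\int_J\bigl(b|\Im\Gamma|+2\bigr)\,d\omega .
\]

Fix a small $t_0>0$. By Rouch\'e's theorem, for large $m$ and for $\lambda$ near
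$\overline U$, the equation
\[
P_i\bigl(m(\Gamma(\lambda)+z_m^*-z^*+t\tau)\bigr)=0
\]
has a constant positive number of roots in $|t|<t_0$, and these tend to $0$
uniformly. Let $Z(\lambda)\subset W_i/m$ be the finite set of the corresponding
points $\Gamma(\lambda)+z_m^*-z^*+t\tau$. Then $z_m^*\in Z(\lambda_0)$, and there
are $\epsilon_m\to0$ such that $b|z-\Gamma(\lambda)|\le\epsilon_m$ for
$z\in Z(\lambda)$.

For $g$ entire, the function $\lambda\mapsto\max_{Z(\lambda)}\log|g|$ is continuous
with values in $[-\infty,\infty)$. It is subharmonic off a discrete set of branch
points, and hence everywhere. Therefore
\[
\log|g(z_m^*)|\le\int_{\partial U}\max_{Z(\lambda)}\log|g|\;d\omega(\lambda).
\]
By the definition of $\beta$, Lemma~\ref{HB} applies at $z_m^*$ with
\[
E_1=\bigcup_{\lambda\in I}Z(\lambda),\quad E_2=\bigcup_{\lambda\in J}Z(\lambda),
\quad\beta_1=m\beta,\quad\beta_2(z)=-m\bigl(b|\Im z|+2-\epsilon_m\bigr).
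\]
Put $v_i=\int e_{mz}\,d\mu_1(z)\in N(P_i)$. Then
$e_{mz_m^*}-v_i=\int e_{mz}\,d\mu_2(z)$, which gives the first estimate of the
claim. Moreover, for every fixed $k$,
\[
\|v_i\|_k\le\exp\Bigl(m\bigl(\beta+k\max_I|\Im\Gamma|+o(1)\bigr)\Bigr).
\]

For $i=1$ the map $\Gamma$ is real on $I$, and we take $B=\beta$. For $i=2$ we have
$|\Im\Gamma|=\gamma=1/k_2'$ on $I$. On $J$ we have $|\Im\Gamma|\le\Im\lambda+1$, and
$\int_J\Im\lambda\,d\omega=1$. Hence $\beta\le(b+(b+2)\omega(J))/\omega(I)$, which is
at most $b+1$ if the half-disk is large enough. This proves the claim. \qed

\medskip
\emph{The examples.} Case (a) clearly satisfies the hypotheses. In case (b), each
factor has the form $P_i=q^4+\sigma^{2e-1}$, where $q$ is a real homogeneous
polynomial of degree $e$, equal to $3$ or $2$. Its principal part is $q^4$.

A repeated factor of $P_i$ would give a hypersurface on which both $P_i$ and
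$\sum z_j\partial_jP_i=4eq^4+(4e-2)\sigma^{2e-1}$ vanish, so that $q=\sigma=0$ there.
This is impossible, as $\sigma$ is irreducible and does not divide $q$. The
polynomials $P_1$ and $P_2$ are coprime because their principal parts are.

Finally, for real $x$ with $|x|\ge1$ we have
$P_i(x)^{1/4}\ge\max(|q(x)|,|x|^{e-1/2})$. For $\alpha\ne0$ this gives
$|\partial^\alpha q(x)|\le C|x|^{-1/2}P_i(x)^{1/4}$, and then
$|\partial^\alpha P_i(x)|\le C|x|^{-1/2}P_i(x)$ by Leibniz's rule. By H\"ormander's
criterion \cite[Theorem 11.1.3]{Ho} both factors are hypoelliptic, and so is their
product. The proof of Theorem~\ref{main} is complete.

\subsection{Case $\R$}
We prove Theorem~\ref{line}. The sequence $\Lambda$ will consist of distant finite
blocks. Each block has two groups of horizontal rows of points, one group much
higher than the other. These groups take over the roles of $W_1$ and $W_2$.

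\begin{lemma}\label{rows}
Let $q\ge2$, let $1\le y_1<\dots<y_{2q}=Y$, and let
$g(z)=\prod_{j=1}^{2q}(1-e^{-y_j-iz})$, whose zeros are the points of
$2\pi\Z+iy_j$. There is a linear combination $v$ of the $e_\lambda$ with
$g(\lambda)=0$ and $|\Re\lambda|\le12qY$ such that
\[
\|v-1\|_{q-1}\le C_qe^{-Y},\qquad\|v\|_k\le C_{q,k}\,e^{8kqY}\quad\text{for all }k.
\]
\end{lemma}

\begin{proof}
Let $L$ be the least odd multiple of $\pi$ with $L\ge8qY$, so that
$L\le8qY+2\pi\le12qY$. Let $\Sigma$ be the boundary of the square
$\max(|\Re z|,|\Im z|)\le L$, and define
\[
v(x)=1-\frac{g(0)}{2\pi i}\int_\Sigma\frac{e^{-z^2/(2L)}\,e^{ixz}}{z\,e^{iqz}g(z)}\,dz .
\]
The residue at $0$ cancels the constant $1$, so $v$ has the required form.

On $\Sigma$, with $y=\Im z$, each factor of $g$ has modulus at least
$\frac12\max(1,e^{y-Y})$. Therefore
\[
|e^{iqz}g(z)|\ge4^{-q}e^{-2qY}e^{q|y|}.
\]
Also $|e^{-z^2/(2L)}|\le e^{|y|-L/2}$ on $\Sigma$, and $0<g(0)\le1$. It follows that
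\[
|(v-1)^{(j)}(x)|\le2(2L)^j4^qe^{2qY-L/2}\,e^{L\max(0,|x|-q+1)}.
\]
Since $2qY-L/2\le-2qY$, both estimates follow.
\end{proof}

\emph{The blocks.} Given integers $r,s\ge2$, $t\ge2r$ and $m$, put
\[
g_1(z)=\prod_{j=1}^{2r}\bigl(1-e^{-2^jm-iz}\bigr),\qquad
g_2(z)=\prod_{j=t+1}^{t+2s}\bigl(1-e^{-2^jm-iz}\bigr),\qquad R=2\pi m^6 .
\]
The corresponding block is the set of zeros $\lambda$ of $g_1g_2$ with
$|\Re\lambda-R|\le12(r+s)2^{t+2s}m$. If $m$ is large in terms of $(r,s,t)$, the
block has at most $m^2$ points and lies in $D(R,m^2)$.

Choose a sequence of triples $(r_n,s_n,t_n)$ in which every admissible triple
occurs infinitely often. Choose powers of two $m_n$, large in the above sense, with
$m_1$ large and $m_{n+1}\ge R_n=2\pi m_n^6$. Let $\Lambda_n$ be the resulting
blocks and $\Lambda=\bigcup_n\Lambda_n$.

We check \eqref{EMc}. Let $\lambda\in\Lambda_n$ have height $y$. Then
$p(\lambda)\le y+m_n\le3y/2$, and $D(\lambda,p(\lambda))$ meets no other block. For
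$\varrho<y/2$ the disk $D(\lambda,\varrho)$ meets only the row of $\lambda$, so
$n(\lambda,\varrho)-1\le\varrho/\pi$. The disk $D(\lambda,p(\lambda))$ meets only rows
of height $y'\le2y$, each in a chord of length at most $C\sqrt{yy'}$. The heights
lie in a geometric progression, so $n(\lambda,p(\lambda))\le Cy$. These two bounds
give \eqref{EMc}.

\emph{The equation.} Let
\[
F_n(z)=\prod_{\lambda\in\Lambda_n}\Bigl(\frac{z-\lambda}{z-R_n}\,
\cos\frac{\pi z}{2R_n}\Bigr).
\]
Write $\frac{z-\lambda}{z-R_n}=1+\frac{R_n-\lambda}{z-R_n}$ and
$\cos\frac{\pi z}{2R_n}=-\sin\frac{\pi(z-R_n)}{2R_n}$. Each factor is then seen to be
entire, of modulus at most $\exp\bigl(\frac{\pi}{2R_n}(m_n^2+|\Im z|)\bigr)$. Hence
\[
|F_n(z)|\le\exp\bigl(m_n^{-2}(1+|\Im z|)\bigr).
\]
Moreover $F_n(z)=1+O(m_n^{-2})$ for $|z|\le m_n$, and also for $z=R_k$ with $k>n$,
where the cosine equals $1$. Thus $F=\prod_nF_n$ converges to a nonzero element of
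$\EP(\R)$ that vanishes on $\Lambda$. The functions
\[
\phi_n(z)=\Bigl(\sinc\frac{\pi(z-R_n)}{2R_n}\Bigr)^{\#\Lambda_n}\prod_{k\ne n}F_k(z)
\]
satisfy, for $m_1$ large enough,
\[
|\phi_n(z)|\le e^{1+|\Im z|},\qquad|\phi_n(R_n)|\ge\tfrac12 .
\]
The function $F$ is a nonzero constant times
$\phi_n\prod_{\lambda\in\Lambda_n}(z-\lambda)$. So, with the $g_1,g_2$ of the $n$-th
block, $\phi_ng_1g_2$ is a multiple of $F$ in $\EP(\R)$, and the functional with
this transform annihilates $N(F)$.

\emph{The contradiction.} Let $X$ be as in Theorem~\ref{line}, and assume that it
has an absolute expansion. Choose successively
\[
k_1=3,\quad r=k_1'+1,\quad k_2=2r+3,\quad s=\max(k_1',k_2')+1,\quad k_3=2r+2s+3,
\]
and then $t\ge2r$ with $2^t>8k_3'r4^r$. Let $n\to\infty$ through the indices
belonging to this triple, and write $m,R,\phi$ for $m_n,R_n,\phi_n$.

Let $v_1$ and $v_2$ be given by Lemma~\ref{rows} for $g_1$ and $g_2$. Since
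$R\in2\pi\Z$, the functions
\[
u_1=e_R(v_1-v_2),\qquad u_2=e_Rv_2,\qquad u_3=-e_Rv_1
\]
are combinations of the $e_\lambda$ with $\lambda\in\Lambda_n$, so they belong to
$X$. They satisfy
\[
\|u_1\|_{k_1'}\le CR^{k_1'}e^{-m},\qquad\|u_2\|_{k_2'}\le CR^{k_2'},\qquad
\|u_3\|_{k_3'}\le CR^{k_3'}e^{8k_3'r4^rm}.
\]
Define the functionals by
\[
\hat\xi_1=\phi,\qquad\hat\xi_2=\phi\,(g_1-1),\qquad\hat\xi_3=-\phi\,g_1 .
\]
On $X$, the functional $\xi_3$ coincides with the one whose transform is
$\phi\,g_1(g_2-1)$. Expanding the products gives
\[
|g_1(z)-1|\le4^re^{-m}e^{2r|\Im z|},\qquad|g_2(z)-1|\le4^se^{-2^tm}e^{2s|\Im z|}.
\]
Therefore, by \eqref{PW},
\[
\|\xi_1\|^*_{k_1}\le C,\qquad\|\xi_2\|^*_{k_2}\le Ce^{-m},\qquad
\|\xi_3\|^*_{k_3}\le Ce^{-2^tm}.
\]
As $R=2\pi m^6$, the right side of \eqref{key} tends to $0$. However,
\[
|\xi_1(u_2)|\ge|\phi(R)|-CR^3e^{-m}\ge\tfrac12-o(1).
\]
This contradiction proves Theorem~\ref{line}. \qed

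\end{document}
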